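\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ti}{{\times}}
\newcommand{\ci}{{\circ}}
\newcommand{\fgl}{\mathfrak{gl}}

\begin{document}
\title{\large A Short Proof of the Equivalence of Two Character Formulas\\ for the Lie Superalgebra $\fgl(m,n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The composition factors of a Kac module for $\fgl(m,n)$ can be found from a signed product formula of Serganova, or from a cancellation-free formula of Brundan. Musson and Serganova showed combinatorially that the two formulas agree.

We give a short proof of their theorem. A calculation at two neighboring vertices of a weight diagram shows that Serganova's product obeys the recursion which defines cap diagrams. The same calculation gives a graded version of the theorem.
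\end{abstract}

\section{Introduction.}

To each dominant integral weight $\lambda$ of $\fgl(m,n)$, Kac \cite{Kac} attached a finite dimensional module $K(\lambda)$ with known character and with simple quotient $L(\lambda)$. The characters of the simple modules are determined by the multiplicities $[K(\lambda):L(\mu)]$. These were computed by Serganova \cite{S}, and later in another form by Brundan \cite{Br}. Musson and Serganova \cite{MS} wrote both answers in terms of the weight and cap diagrams of Brundan and Stroppel \cite{BS1}, \cite{BS4}. The agreement of the two answers then becomes a combinatorial identity, Theorem A below, which is the main result of \cite{MS}.

Two proofs of the identity appear in \cite{MS}. The first expands Serganova's formula as a sum over paths in a graph, constructs a sign-reversing involution on the irregular paths, and classifies the paths that survive. The second is an induction on the diagram of the Kac module. It finds all contributions to the last step by comparing cap diagrams before and after a move, and reducing to a model case. We know of no other combinatorial proof.

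Our induction is on the diagram of the simple module. Choose a cap in it with no other cap underneath. Brundan's formula says that the multiplicity is zero if the diagram of the Kac module has equal symbols at the two ends of this cap, and that otherwise the two vertices may be discarded. We check that Serganova's product has the same property. All of its factors except two commute with discarding the vertices, and the remaining two are multiplied out directly. No paths are needed, and we never have to know how a move changes a cap diagram.

Induction by removal of such a cap is a familiar device. It goes back to Lascoux and Sch\"utzenberger \cite{LS}, see \cite[Section 5]{BS2}, and Sergeev \cite{Se1}, \cite{Se2} has used it to reprove the Su--Zhang character formula. Our contribution is Lemma \ref{key}, which makes it available for Serganova's operators. Further connections with earlier work are described in Remark \ref{credit}.

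Section 2 contains the definitions and the statement of Theorem A, and Section 3 recalls its meaning for $\fgl(m,n)$. The proof, which uses only the definitions, is in Section 4. The graded version is in Section 5.

\section{The Combinatorial Identity.}

We keep the notation of \cite{MS}. A \emph{weight diagram} is a function $f:\Z\to\{\ti,\ci,<,>\}$ which takes the value $\ci$ outside a finite set. Let $F$ be the set of weight diagrams and $\Z F$ the free abelian group on $F$. The coefficient of $g\in F$ in $v\in\Z F$ is written $|v:g|$. Put $\#f=|f^{-1}(\ti)|$. The \emph{core} of $f$ is the pair $(f^{-1}(>),f^{-1}(<))$, and the integers in these two sets are the \emph{core vertices}.

The \emph{cap diagram} $D_{cap}(g)$ is drawn by taking the $\ti$'s of $g$ from right to left, and joining each by a cap to the nearest $\ci$ on its right which has not yet been used. Equivalently, the caps begin exactly at the $\ti$'s, they do not meet, and each non-core vertex under a cap is an end of another cap. Let $P(f)$ be the set of $g\in F$ such that $g$ and $f$ have the same core, $\#g=\#f$, and each cap of $D_{cap}(g)$ has a $\ti$ of $f$ at one end and a $\ci$ of $f$ at the other. (The condition $\#g=\#f$ is tacit in \cite{MS}. It is automatic for weights of the same $\fgl(m,n)$ with the same core.)

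For $b<a$ put
\[
l_f(b,a)=|f^{-1}(\ti)\cap(b,a)|-|f^{-1}(\ci)\cap(b,a)|,
\]
where $(b,a)$ is the open interval. If $f(a)=\ti$ and $f(b)=\ci$, let $f^a_b$ be the result of exchanging these two symbols. We call this the \emph{move from $a$ to $b$}. Its \emph{weight} is $l_f(b,a)$, and it is \emph{legal} if
\[
l_f(b,x)\ge0\quad\text{for all integers $x$ with } b<x\le a.
\]
Thus, if the symbols between $b$ and $a$ are read from left to right, counting $+1$ for $\ti$ and $-1$ for $\ci$, the running tally must never be negative. For $a\in\Z$ define a linear operator $s_a$ on $\Z F$ by
\begin{equation}\label{sa}
s_af=\sum_b(-1)^{l_f(b,a)}f^a_b,
\end{equation}
summed over the finitely many legal moves from $a$. In particular $s_af=0$ unless $f(a)=\ti$. If the $\ti$'s of $f$ are at $a_1>\dots>a_k$, set $\sigma_if=s_{a_i}f$. This defines linear operators $\sigma_1,\dots,\sigma_k$ on the span of the diagrams with $\#f=k$.

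\begin{theoremA}[Musson--Serganova]
If $f\in F$ and $\#f=k$, then
\begin{equation}\label{main}
(1+\sigma_1)\cdots(1+\sigma_k)f=\sum_{g\in P(f)}g.
\end{equation}
\end{theoremA}

\begin{example}\label{ex}
Write $f_{ij}$ for the diagram with empty core and with $\ti$'s at $i$ and $j$. Then $\sigma_2f_{23}=f_{13}$, $\sigma_1f_{23}=-f_{12}$ and $\sigma_1f_{13}=f_{12}+f_{01}$. Hence
\[
(1+\sigma_1)(1+\sigma_2)f_{23}=f_{23}+f_{13}+f_{01}.
\]
\end{example}

\section{Characters of Kac Modules.}

Let $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ be the usual orthogonal basis of the weight lattice of $\fgl(m,n)$, with $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$, and let $\rho=\sum_i(m+1-i)\epsilon_i-\sum_jj\delta_j$. For a dominant integral weight $\lambda$ put
\[
A=\{(\lambda+\rho,\epsilon_i)\mid 1\le i\le m\},\qquad B=\{(\lambda+\rho,\delta_j)\mid 1\le j\le n\}.
\]
The diagram $f$ of $\lambda$ has $\ti$ on $A\cap B$, $>$ on $A\setminus B$, $<$ on $B\setminus A$, and $\ci$ elsewhere. We write $K(f)$ and $L(f)$ for $K(\lambda)$ and $L(\lambda)$. In the form given in \cite[Theorems 3.3 and 3.4]{MS}, the two formulas read as follows.

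\begin{theorem}\label{two}
Let $f,g$ be diagrams of dominant integral weights of $\fgl(m,n)$, and let $\#f=k$.
\begin{itemize}
\item[{\rm(a)}] {\rm(Serganova \cite{S})} $[K(f):L(g)]=|(1+\sigma_1)\cdots(1+\sigma_k)f:g|$.
\item[{\rm(b)}] {\rm(Brundan \cite{Br})} $[K(f):L(g)]$ is $1$ if $g\in P(f)$, and $0$ otherwise.
\end{itemize}
\end{theorem}

Theorem A shows that each of (a) and (b) implies the other. Neither of them is used below.

\section{Removing a Cap.}

For $I\subseteq\Z$ put
\[
\Pi_I=\prod_{a\in I}(1+s_a),
\]
where the factors are applied in increasing order of $a$, and let $\Pi=\Pi_\Z$. A move changes nothing to the right of its starting point. So when the product is applied to $f$, every term which reaches the factor $1+s_a$ still agrees with $f$ on $[a,\infty)$. It follows that only the finitely many factors with $f(a)=\ti$ have any effect, so that $\Pi_If$ is well defined. It also follows that $s_{a_i}$ acts on the terms which reach it as $\sigma_i$. Thus $\Pi f$ is the left side of (\ref{main}).

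Fix a core, and let $V\subset\Z F$ be the span of the diagrams with this core. Each $s_a$ preserves $V$. Let $c<d$ be non-core vertices with only core vertices between them. The \emph{type} of a diagram $h\in V$ is the word $h(c)h(d)$. Let $\bar h$ be the diagram obtained from $h$ by writing $>$ at $c$ and $<$ at $d$. Define linear maps $T,S:V\to\Z F$ by
\[
Th=\begin{cases}\bar h&\text{if $h$ has type }\ti\ci,\\ 0&\text{otherwise,}\end{cases}
\qquad
Sh=\begin{cases}\bar h&\text{if $h$ has type $\ti\ci$ or }\ci\ti,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{key}
On $V$ we have
\begin{itemize}
\item[{\rm(a)}] $Ts_a=s_aT$ for $a>d$,
\item[{\rm(b)}] $T(1+s_d)(1+s_c)=S$,
\item[{\rm(c)}] $Ss_a=s_aS$ for $a<c$.
\end{itemize}
Consequently $T\Pi=\Pi S$.
\end{lemma}

\begin{proof}
Let $h\in V$ be a diagram.

(a) A move from $a$ to $c$ is legal only if $h(d)=\ti$. So a legal move from $a$ to $c$ or to $d$ leaves a $\ti$ at $d$, and $T$ kills the result. All other moves from $a$ preserve the type. Hence both sides kill $h$ unless $h$ has type $\ti\ci$. In that case each of these other moves passes over both of $c,d$ or neither, and the pair $\ti\ci$ merely raises the tally by one and then restores it. So such a move is legal for $h$ exactly when it is legal for $\bar h$, and the weights are equal. This gives $Ts_ah=s_a\bar h$.

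(b) Every term of $s_ch$ has $\ci$ at $c$, so $Ts_c=0$. We must therefore show that
\[
Th+Ts_dh+Ts_ds_ch=Sh.
\]
If $h(d)=\ci$, then $s_dh=s_ds_ch=0$ and $Th=Sh$.

If $h$ has type $\ci\ti$, then $Th=0$ and $s_ch=0$. The only move from $d$ which puts a $\ti$ at $c$ is the move to $c$, and this is legal of weight zero. So $Ts_dh=\bar h=Sh$.

If $h$ has type $\ti\ti$, then $Th=Sh=0$. The move from $d$ to $b$ is legal exactly when the move from $c$ to $b$ is legal, and its weight is greater by one, since the tally just counts one more $\ti$ at the end. Now $h^d_b$ has type $\ti\ci$, and $h^c_b$ has type $\ci\ti$. Summing over the legal $b$, and applying the previous case to $h^c_b$, we get
\begin{equation}\label{cancel}
Ts_dh=-\sum_b(-1)^{l_h(b,c)}\,\overline{h^d_b},\qquad
Ts_ds_ch=\sum_b(-1)^{l_h(b,c)}\,\overline{h^c_b}.
\end{equation}
These cancel, because $h^d_b$ and $h^c_b$ differ only at $c$ and $d$.

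(c) A move from $a<c$ neither depends on nor changes the symbols at $c$ and $d$.

Finally, no move starts at a core vertex, so the factors of $\Pi$ indexed by core vertices may be left out. Using (a), (b) and (c) in turn, we obtain
\[
T\Pi=T\,\Pi_{(d,\infty)}(1+s_d)(1+s_c)\,\Pi_{(-\infty,c)}
=\Pi_{(d,\infty)}\,S\,\Pi_{(-\infty,c)}
=\Pi_{(d,\infty)}\Pi_{(-\infty,c)}\,S=\Pi S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
We use induction on $k$, for all cores at once. If $k=0$, both sides of (\ref{main}) equal $f$. Let $k>0$. Moves preserve the core and the number of $\ti$'s, so it is enough to compare the coefficients of a diagram $g$ with the same core as $f$ and with $\#g=k$.

Let $c$ be the position of the rightmost $\ti$ of $g$, and let $d$ be the next non-core vertex. Then $g$ has type $\ti\ci$, and by construction the caps of $D_{cap}(g)$ are those of $D_{cap}(\bar g)$ together with the cap from $c$ to $d$. Thus
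\begin{equation}\label{rec}
g\in P(f)\quad\Longleftrightarrow\quad f(c)\ne f(d)\ \text{ and }\ \bar g\in P(\bar f).
\end{equation}
On the other hand $g$ is the only diagram in $V$ which $T$ sends to $\bar g$. So Lemma \ref{key} gives
\[
|\Pi f:g|=|T\Pi f:\bar g|=|\Pi Sf:\bar g|=
\begin{cases}|\Pi\bar f:\bar g|&\text{if }f(c)\ne f(d),\\ 0&\text{if }f(c)=f(d).\end{cases}
\]
In the first case $\#\bar f=k-1$. By induction and (\ref{rec}), the coefficient $|\Pi f:g|$ is $1$ if $g\in P(f)$, and $0$ otherwise.
\end{proof}

\begin{rem}\label{credit}
The maps $T$ and $S$ are borrowed from representation theory. For $d=c+1$ they describe the effect of a translation functor on simple modules and on Kac modules respectively, see \cite{Br}, \cite{GS}, \cite{BS4}. In view of Theorem \ref{two}(a), the relation $T\Pi=\Pi S$ reflects the exactness of this functor. The comparison of moves from two neighboring $\ti$'s which gives (\ref{cancel}) also occurs in \cite[Lemma 3.7(c)]{MS}, where it serves to translate the recursion of \cite{S} into diagrams. The cancellation in (\ref{cancel}) is the most elementary case of the one used in \cite[Section 4]{MS}. In Example \ref{ex}, which is taken from that section, it accounts for the disappearance of $f_{12}$. The proof above shows that no other case has to be examined.
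\end{rem}

\section{A Graded Version.}

Extend scalars to $\Z[q]$, and define $s_a(q)$ and $\sigma_i(q)$ by replacing the sign $(-1)^l$ of a move of weight $l$ in (\ref{sa}) by $q(-q)^l$. For $g\in P(f)$, let $n(f,g)$ be the number of caps of $D_{cap}(g)$ which have a $\ti$ of $f$ at their right end. These are the clockwise caps of \cite{BS1}, and the monomials $q^{n(f,g)}$ are the graded decomposition numbers found there for Khovanov's diagram algebra.

\begin{theorem}
If $f\in F$ and $\#f=k$, then
\[
(1+\sigma_1(q))\cdots(1+\sigma_k(q))f=\sum_{g\in P(f)}q^{n(f,g)}g.
\]
\end{theorem}

\begin{proof}
Replace $s_a$ by $s_a(q)$ throughout Section 4, and redefine $Sh=q\bar h$ for $h$ of type $\ci\ti$. The proofs of Lemma \ref{key}(a) and (c) are unchanged. In (b), a move of weight zero now has coefficient $q$, so we still have $Ts_d(q)h=Sh$ in type $\ci\ti$. In type $\ti\ti$, with $l=l_h(b,c)$, the two coefficients in (\ref{cancel}) become $q(-q)^{l+1}$ and $q^2(-q)^l$, and they still cancel. Hence $T\Pi=\Pi S$.

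In the induction step, $|\Pi f:g|$ is now $|\Pi\bar f:\bar g|$ if $f$ has type $\ti\ci$, is $q\,|\Pi\bar f:\bar g|$ if $f$ has type $\ci\ti$, and is zero otherwise. For $g\in P(f)$, the difference $n(f,g)-n(\bar f,\bar g)$ is $0$ in the first case and $1$ in the second. The result follows from (\ref{rec}).
\end{proof}

\end{document}
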